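\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{emp}[prop]{}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bk}{\Bbbk}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hvol}{\widehat{\mathrm{vol}}}
\DeclareMathOperator{\Spec}{Spec}
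\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}

\title[Boundedness via Nadel vanishing]{Boundedness of log Fano cone singularities via Nadel vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Xu and Zhuang that K-semistable log Fano cone singularities of fixed dimension, with coefficients in a finite set and local volume bounded away from zero, are bounded. The proof rests on a dimension count and on standard consequences of Kawamata--Viehweg vanishing. It uses neither complements nor the minimal model program, and it bounds the degree and the embedding dimension explicitly.
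\end{abstract}

\maketitle

\section{Introduction}

The local volume $\hvol(x,X,\Delta)$ of a klt singularity, introduced in \cite{Li18}, is the basic invariant of local K-stability. By the stable degeneration theorem \cite{XZ25}, every klt singularity degenerates to a K-semistable log Fano cone with the same local volume. Finiteness questions about klt singularities of large volume thus become questions about such cones, and these are governed by the following theorem of Xu and Zhuang. The terminology is explained in Section \ref{s:prelim}.

\begin{thm}[{\cite[Theorem 1.1]{XZ24}}]\label{thm:Kss}
Fix a positive integer $n$, a finite set $I\subseteq[0,1]$ and a number $\varepsilon>0$. The K-semistable polarized log Fano cone singularities $x\in(X,\Delta;\xi)$ of dimension $n$, with coefficients in $I$ and $\hvol(x,X,\Delta)\ge\varepsilon$, form a bounded set.
\end{thm}

Together with stable degeneration, this is used in \cite{XZ24} to show that local volumes can accumulate only at zero. See \cite{HLQ23,LMS22,Zhu24b} for earlier special cases, and \cite{HLQ24} for infinite coefficient sets.

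Xu and Zhuang prove more. They replace K-semistability, which says that the volume ratio $\Theta(X,\Delta;\xi)$ equals $1$, by a lower bound on that ratio.

\begin{thm}[{\cite[Theorem 1.4]{XZ24}}]\label{thm:main}
Fix a positive integer $n$, a finite set $I\subseteq[0,1]$ and numbers $\varepsilon,\theta>0$. The polarized log Fano cone singularities $x\in(X,\Delta;\xi)$ of dimension $n$, with coefficients in $I$ and
\[
\hvol(x,X,\Delta)\ge\varepsilon,\qquad \Theta(X,\Delta;\xi)\ge\theta,
\]
form a bounded set.
\end{thm}

Their proof first adapts \cite{Jia20} to bound a compactification of $X$ birationally. It then uses Birkar's boundedness of complements \cite{Bir19} to bound $X$ in codimension one. Finally it recovers $X$ by a minimal model program in families \cite{BCHM10,HMX13}.

In this paper we prove Theorems \ref{thm:Kss} and \ref{thm:main} without these tools, by estimating the generators of the coordinate ring directly. Call a closed embedding $X\subseteq\bA^r$ \emph{minimal} if its coordinates $u_1,\dots,u_r\in\fm_x$ are eigenfunctions of the torus and form a basis of $\fm_x/\fm_x^2$. Such embeddings always exist. The degree of a subvariety of $\bA^r$ is that of its closure in $\bP^r$, and we extend it linearly to $\bR$-divisors on $X$.

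\begin{thm}\label{thm:effective}
There is an explicit constant $C=C(n)$ with the following property. Let $x\in(X,\Delta;\xi)$ be a polarized log Fano cone singularity of dimension $n$, with arbitrary real coefficients, and put $\sigma=\Theta(X,\Delta;\xi)^{n-1}\cdot\hvol(x,X,\Delta)$. Then every minimal embedding $X\subseteq\bA^r$ satisfies
\[
r-n+1\le\deg X\le C\sigma^{1-n}\qquad\text{and}\qquad\deg\Delta\le C\sigma^{-n}.
\]
\end{thm}

The exponent $1-n$ is optimal: for $n\ge2$, the cone over the $k$-th Veronese embedding of $\bP^{n-1}$ has $\sigma=n^n/k$ and degree $k^{n-1}$.

The work closest to our approach is in positive characteristic. Luo and Polstra \cite{LP26} bound $F$-pure thresholds and multiplicities in terms of the $F$-signature. From their inequality Luo \cite[Theorem A]{Luo26} deduces that, on a globally $F$-regular Fano variety, each point is avoided by a pluri-anticanonical divisor whose degree is at most the reciprocal of the $F$-signature, and he obtains boundedness as a consequence. Our key step, Proposition \ref{prop:bpf}, is a characteristic zero counterpart of Luo's theorem and was suggested by it. Trung and Truong \cite{TT26} compare the local volume with the $F$-signatures of the reductions modulo $p$. Combined with \cite{LP26}, this already bounds the multiplicity by a constant times $\hvol^{1-n}$, and it should offer another route to estimates like Proposition \ref{prop:bpf}. Our argument stays in characteristic zero, and it uses no result of these three papers or of \cite{XZ24}.

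\begin{emp}[Strategy of the proof]\label{par:strategy}
After perturbing $\xi$, the coordinate ring $R$ of $X$ is $\bN$-graded. The volume ratio gives a lower bound for a number $\alpha$ with the following property: a function with a nonzero term of degree less than $m$ has log canonical threshold greater than $\alpha/m$ at the vertex $x$ (Section \ref{ss:alpha}).

The main step is to find, for each point $y\ne x$, a homogeneous function of controlled positive degree that does not vanish at $y$ (Section \ref{ss:bpf}). By Nadel vanishing, it is enough to have an inhomogeneous function that is mildly singular at $x$ and very singular at $y$. There is no need to isolate a non-klt center. The elements of $R_{<m}$ are mildly singular at $x$, but there are too few of them to force a bad singularity at $y$. So we take any homogeneous $h$ with $h(y)\neq0$, of large and uncontrolled degree $m$, and form
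\[
W=R_{<m}\oplus hR_{<m}\oplus\dots\oplus h^{q-1}R_{<m}.
\]
This space is $q$ times larger. Yet each of its nonzero elements becomes mildly singular at $x$ after division by a power of $h$, and this division changes nothing at $y$. A bounded $q$ suffices for the dimension count, and $m$ cancels from the resulting estimate.

The Brian\c{c}on--Skoda theorem then bounds the degrees of the generators of $R$, which gives Theorem \ref{thm:effective} (Section \ref{ss:degree}). The required families come from the Hilbert scheme (Section \ref{ss:family}).
\end{emp}

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and conventions}

The ground field $\bk$ is algebraically closed of characteristic zero, and points are closed points. A pair $(X,\Delta)$ is a normal variety with an effective $\bR$-divisor. Our reference for singularities of pairs is \cite{KM98}. If $(X,\Delta)$ is an affine klt pair and $y\in X$, we write $\lct_y(\fa)$ and $\lct_y(f)$ for the log canonical thresholds at $y$ of a nonzero ideal or function, with respect to $(X,\Delta)$. Thus $\lct_y(f)>c$ exactly when $(X,\Delta+c\dv f)$ is klt at $y$, and $\lct_y(f)=+\infty$ when $f(y)\ne0$.

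\subsection{Consequences of vanishing}

We use the following standard results.

\begin{thm}\label{thm:tools}
Let $(Z,D)$ be a pair such that $K_Z+D$ is $\bR$-Cartier.
\begin{enumerate}
\item \textup{(Nadel vanishing, \cite[Section 3.4]{Fuj17})} Let $\cJ$ be the multiplier ideal of $(Z,D)$, whose zero set is the non-klt locus. If $Z$ is projective over an affine variety and $L$ is a Cartier divisor with $L-(K_Z+D)$ relatively ample, then $H^1(Z,\cJ\otimes\cO_Z(L))=0$.
\item \textup{(Connectedness, \cite[Theorem 5.48]{KM98})} Let $\pi\colon Y\to Z$ be a projective resolution and $\Gamma$ an $\bR$-divisor on $Y$ with simple normal crossing support, such that $\pi_*\Gamma\ge0$ and $-(K_Y+\Gamma)$ is $\pi$-nef. Then the union of the components of $\Gamma$ with coefficient at least $1$ is connected near each fiber of $\pi$.
\item \textup{(Inversion of adjunction, \cite[Theorem 5.50]{KM98})} Let $S\not\subseteq\Supp D$ be a normal prime Cartier divisor. If $(S,D|_S)$ is klt at a point, then $(Z,D)$ is klt near that point.
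\item \textup{(Brian\c{c}on--Skoda, \cite[Theorem 5.22]{KM98}, \cite[Theorem 2.1]{LT81})} If $(Z,D)$ is klt of dimension $n$, then $Z$ has rational singularities, and for every ideal $\fa\subseteq\cO_{Z,z}$ the integral closure of $\fa^n$ is contained in $\fa$.
\end{enumerate}
\end{thm}

The statements in \cite{KM98} are for $\bQ$-divisors. The same proofs apply to real coefficients, since Kawamata--Viehweg vanishing does \cite[Chapter 3]{Fuj17}.

The next two lemmas are also known, and we include their short proofs. For the first, see \cite{DK01} in the smooth case and \cite{Tak06,XZ21} in the singular case.

\begin{lem}\label{lem:sum}
Let $(X,\Delta)$ be an affine klt pair, and let $\fa,\fb$ be nonzero ideals vanishing at a point $x$. Then $\lct_x(\fa+\fb)\le\lct_x(\fa)+\lct_x(\fb)$.
\end{lem}

\begin{proof}
Put $c=\lct_x(\fa)+\lct_x(\fb)$ and suppose $\lct_x(\fa+\fb)>c$. On a common log resolution $\pi\colon Y\to X$ write $K_Y+\Delta_Y=\pi^*(K_X+\Delta)$ and
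\[
(\fa+\fb)\cO_Y=\cO_Y(-G),\quad\fa\cO_Y=\cO_Y(-G-P),\quad\fb\cO_Y=\cO_Y(-G-Q).
\]
The divisors $P$ and $Q$ are effective and disjoint. After shrinking $X$ around $x$, all coefficients of $\Delta_Y+cG$ are less than $1$.

For each $s\in[0,c]$ we have $s\ge\lct_x(\fa)$ or $c-s\ge\lct_x(\fb)$. Hence
\[
\Gamma_s=\Delta_Y+cG+sP+(c-s)Q
\]
has a component of coefficient at least $1$ that meets $\pi^{-1}(x)$, and any such component lies in $P$ or in $Q$. Let $S_P$ (resp.\ $S_Q$) be the set of $s$ for which one lies in $P$ (resp.\ $Q$). These are closed sets covering $[0,c]$, with $0\notin S_P$ and $c\notin S_Q$. They are disjoint by Theorem \ref{thm:tools}(2). This is impossible, as $[0,c]$ is connected.
\end{proof}

The second is the usual dimension count, extended to singular points by the limiting argument of Angehrn and Siu \cite{AS95}.

\begin{lem}\label{lem:count}
Let $(X,\Delta)$ be an affine klt pair of dimension $n$, let $c>0$, and let $W$ be a finite dimensional space of regular functions on $X$ with
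\[
\dim W>\binom{\lceil n/c\rceil+n-1}{n}.
\]
Then for every $y\in X$ there is a nonzero $f\in W$ with $\lct_y(f)\le c$.
\end{lem}

\begin{proof}
Let $Z\subseteq X_{\rm sm}\times\bP(W)$ be the closed set of all $(z,[f])$ with $\mult_zf\ge n/c$. Such pairs satisfy $\lct_z(f)\le c$, and the hypothesis ensures that $Z$ maps onto $X_{\rm sm}$. Since $\bP(W)$ is proper, the closure of $Z$ in $X\times\bP(W)$ contains a point $(y,[f])$. Choose a smooth pointed curve $0\in T$ and a morphism $t\mapsto(z_t,[f_t])$ that sends $0$ to $(y,[f])$ and $T\setminus\{0\}$ into $Z$. Let $D$ be the Cartier divisor on $X\times T$ with fibers $\dv f_t$.

If $\lct_y(f)>c$, then $(X\times T,\Delta\times T+cD)$ is klt on a neighborhood $U$ of $(y,0)$, by Theorem \ref{thm:tools}(3). Its restriction to a general fiber of $U\to T$ is then klt. But for general $t$ we have $(z_t,t)\in U$ and $\lct_{z_t}(f_t)\le c$, a contradiction.
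\end{proof}

\subsection{Local volumes}

Let $x\in(X=\Spec R,\Delta)$ be a klt singularity of dimension $n$, and let $\fm=\fm_x$. For a real valuation $v$ centered at $x$, denote by $A_{X,\Delta}(v)$ its log discrepancy, and set
\[
\fa_t(v)=\{f\in R\mid v(f)\ge t\},\qquad\vol(v)=\limsup_{t\to\infty}\frac{\dim R/\fa_t(v)}{t^n/n!}.
\]
The \emph{local volume} $\hvol(x,X,\Delta)$ is the infimum of $A_{X,\Delta}(v)^n\vol(v)$ over all such $v$ with $A_{X,\Delta}(v)<\infty$. It is positive \cite{Li18}.

We have $\lct_x(\fa_t(v))\le A_{X,\Delta}(v)/t$ for $t>0$. Also, every $\fm$-primary ideal $\fb$ satisfies
\begin{equation}\label{eq:liu}
\hvol(x,X,\Delta)\le\lct_x(\fb)^n\mult(\fb),
\end{equation}
where $\mult$ is the Hilbert--Samuel multiplicity. This is the easy half of \cite[Theorem 27]{Liu18}: a divisor $E$ computing $\lct_x(\fb)$ has $\vol(\ord_E)\le\mult(\fb)/\ord_E(\fb)^n$.

\subsection{Log Fano cone singularities}\label{ss:cones}

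An effective action of a torus $\bT$ on a normal affine variety $X=\Spec R$ is \emph{good} if a unique point $x$, the vertex, lies in every orbit closure. Write $R=\bigoplus_\chi R_\chi$ for the weight decomposition and $N(\bT)$ for the lattice of one-parameter subgroups. A \emph{Reeb vector} is an element $\xi\in N(\bT)_\bR$ with $\langle\xi,\chi\rangle>0$ for every nonzero weight $\chi$ of $R$. For $0\ne f=\sum f_\chi\in R$ put
\[
\wt_\xi(f)=\min_{f_\chi\ne0}\langle\xi,\chi\rangle,\qquad\deg_\xi(f)=\max_{f_\chi\ne0}\langle\xi,\chi\rangle.
\]
Then $\wt_\xi$ is a quasi-monomial valuation centered at $x$.

\begin{defn}
A \emph{polarized log Fano cone singularity} $x\in(X,\Delta;\xi)$ is a klt singularity, together with a good action of a nontrivial torus that has vertex $x$ and preserves $\Delta$, and a Reeb vector $\xi$. We abbreviate $A(\xi)=A_{X,\Delta}(\wt_\xi)$ and $\vol(\xi)=\vol(\wt_\xi)$. The \emph{volume ratio} is
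\[
\Theta(X,\Delta;\xi)=\frac{\hvol(x,X,\Delta)}{A(\xi)^n\vol(\xi)}\in(0,1],
\]
and the singularity is \emph{K-semistable} if this ratio is $1$.
\end{defn}

The pair $(X,\Delta)$ is klt everywhere, because its klt locus is an invariant open set containing $x$.

We call $\xi$ \emph{primitive} if it is a primitive element of $N(\bT)$. Positive multiples of primitive Reeb vectors are dense among all Reeb vectors. Given $\xi$ and $\delta>0$, every $\xi'$ close to $\xi$ satisfies
\begin{equation}\label{eq:perturb}
(1+\delta)^{-1}\wt_\xi\le\wt_{\xi'}\le(1+\delta)\wt_\xi\quad\text{on }R,
\end{equation}
since it suffices to check this on finitely many generating eigenfunctions. We have
\begin{equation}\label{eq:hilbert}
\dim R/\fa_t(\wt_\xi)=\vol(\xi)\,\frac{t^n}{n!}+o(t^n).
\end{equation}
For primitive $\xi$ this is the usual growth of a Hilbert function, and the general case follows from \eqref{eq:perturb}.

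A primitive $\xi$ defines a $\bG_m$-action, and hence a grading $R=\bigoplus_{i\in\bN}R_i$ with $R_0=\bk$, where $g(s\cdot z)=s^ig(z)$ for $g\in R_i$. The word \emph{homogeneous} will refer to this grading. We record three standard properties of cones.

\begin{lem}\label{lem:cone}
Let $x\in(X,\Delta;\xi)$ be a polarized log Fano cone singularity of dimension $n$ with $\xi$ primitive.
\begin{enumerate}
\item Let $u_1,\dots,u_n\in R$ be homogeneous and algebraically independent. Then there are finitely many nonzero homogeneous $f_j\in R$ and numbers $c_j>0$ with
\[
\Delta\le\sum_jc_j\dv f_j\qquad\text{and}\qquad\sum_jc_j\wt_\xi(f_j)<\sum_{i=1}^n\wt_\xi(u_i).
\]
\item $K_X+\Delta\sim_\bR0$.
\item $H^1(Y,\cO_Y)=0$ for every smooth projective variety $Y$ birational to $X$.
\end{enumerate}
\end{lem}

\begin{proof}
As $\bG_m$ acts effectively, there is a homogeneous rational function $t$ of degree $1$. Then $\bk(X)=K_0(t)$, where $K_0$ is the field of invariant rational functions, and $\wt_\xi$ is the $t$-adic valuation. Let $V$ be a smooth projective model of $K_0$.

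Put $\omega=du_1\wedge\dots\wedge du_n$ and $E=\dv_X\omega$. This is an effective invariant canonical divisor, so $E+\Delta$ is $\bR$-Cartier. The $\bR$-Cartier divisors supported on $\Supp(E+\Delta)$ form a rational subspace of the space of all divisors supported there. Hence $E+\Delta$ is a positive combination of effective invariant Cartier divisors. By the graded Nakayama lemma, each of these is the divisor of a homogeneous function. So $E+\Delta=\sum c_j\dv f_j$, which proves (2) and the first inequality in (1).

Write $u_i=\varphi_it^{d_i}$ with $\varphi_i\in K_0$. Then $\omega=t^{d_1+\dots+d_n}\frac{dt}{t}\wedge\eta$ for a nonzero rational top form $\eta$ on $V$. Computing the order of $\omega$ along $V\times\{0\}\subseteq V\times\bA^1$ gives
\[
0<A(\xi)=1+\ord_t(\omega)-\wt_\xi(E+\Delta)=\sum_id_i-\sum_jc_j\wt_\xi(f_j).
\]
This completes (1).

For (3), choose a resolution $X'\to X$ on which the map to $V$ is a morphism and $\wt_\xi$ is given by a smooth prime divisor $F$. Then $F$ is proper, since it lies over $x$, and $F\to V$ is birational. The isomorphism $H^1(V,\cO_V)\to H^1(F,\cO_F)$ factors through $H^1(X',\cO_{X'})$, which vanishes because $X$ is affine with rational singularities. So $H^1(V,\cO_V)=0$, and (3) follows because $Y$ is birational to $V\times\bP^1$.
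\end{proof}

\subsection{The alpha invariant of a cone}\label{ss:alpha}

The hypotheses on the local volume and on the volume ratio enter the proof through a single number.

\begin{defn}
For a polarized log Fano cone singularity $x\in(X,\Delta;\xi)$ of dimension $n$, set
\[
\alpha(\xi)=\inf_{0\ne f\in\fm}\lct_x(f)\cdot\wt_\xi(f),\qquad\nu(\xi)=\alpha(\xi)^n\vol(\xi).
\]
\end{defn}

The function $f$ is not required to be homogeneous. By \eqref{eq:perturb}, both $\alpha$ and $\nu$ are continuous in $\xi$. Rescaling $\xi$ rescales $\alpha$ by the same factor and leaves $\nu$ unchanged. Since $\lct_x(f)\le1$ for $f\in\fm$, we have
\begin{equation}\label{eq:lower}
\wt_\xi(f)\ge\alpha(\xi)\quad\text{for all }0\neq f\in\fm.
\end{equation}

The next lemma is Zhuang's uniform Izumi inequality \cite[Lemma 3.4]{Zhu24a} in the case of cones. We prove it directly, by applying \eqref{eq:liu} to a suitable ideal. Ideals of the same shape are used in \cite{TT26} to bound the Frobenius alpha invariant.

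\begin{lem}\label{lem:izumi}
We have $\alpha(\xi)\ge\frac{1}{3n^2}\,\Theta(X,\Delta;\xi)A(\xi)$. Consequently,
\[
\nu(\xi)\ge(3n^2)^{-n}\,\Theta(X,\Delta;\xi)^{n-1}\,\hvol(x,X,\Delta)>0.
\]
\end{lem}

\begin{proof}
Write $A=A(\xi)$ and $\fa_t=\fa_t(\wt_\xi)$. Let $0\ne f\in\fm$, and put $\lambda=\lct_x(f)$ and $a=\wt_\xi(f)$. For a positive integer $k$ set
\[
m=\frac{kA}{n\lambda},\qquad\fb=\fa_m+(f^k).
\]
By Lemma \ref{lem:sum}, $\lct_x(\fb)\le\frac Am+\frac\lambda k=(1+\frac1n)\frac Am$.

Suppose that $R$ is generated by eigenfunctions of $\xi$-weight at most $d$. A monomial in these of weight at least $j(m+d)$ is a product of $j$ monomials of weight at least $m$. Hence $\fb^j\supseteq\fa_{j(m+d)}+(f^{jk})$. Since $\wt_\xi$ is a valuation, $(\fa_t:f^{jk})=\fa_{t-jka}$, and therefore
\[
\dim R/\fb^j\le\dim R/\fa_{j(m+d)}-\dim R/\fa_{j(m+d-ka)}.
\]
Letting $j\to\infty$ and using \eqref{eq:hilbert}, we get
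\[
\mult(\fb)\le\bigl((m+d)^n-\max\{m+d-ka,0\}^n\bigr)\vol(\xi)\le nka(m+d)^{n-1}\vol(\xi).
\]
Now apply \eqref{eq:liu}, with $(1+\frac1n)^n<3$ and $k=n\lambda m/A$:
\[
\hvol(x,X,\Delta)\le3n^2\lambda a\,A^{n-1}\Bigl(1+\frac dm\Bigr)^{n-1}\vol(\xi).
\]
As $k\to\infty$, this becomes $\Theta(X,\Delta;\xi)A\le3n^2\lambda a$.
\end{proof}

\subsection{Bounded family}

We use the same notion of boundedness as \cite{Zhu24b,XZ24}.

\begin{defn}
An \emph{$\bR$-Gorenstein family of klt singularities} $B\subseteq(\cX,\cD)\to B$ consists of a flat morphism $\cX\to B$ to a normal base with connected normal fibers, a section $B\subseteq\cX$, and an effective $\bR$-divisor $\cD$ whose support contains no fiber. We require that $K_{\cX/B}+\cD$ is $\bR$-Cartier and that every $b\in(\cX_b,\cD_b)$ is a klt singularity.

A set $\cS$ of polarized log Fano cone singularities is \emph{bounded} if there are finitely many such families over bases of finite type, each with a fiberwise good action of a nontrivial torus, with the following property. Every member of $\cS$ is isomorphic to a fiber $b\in(\cX_b,\cD_b;\xi_b)$ of one of the families, for some Reeb vector $\xi_b$ of the corresponding torus.
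\end{defn}

\section{Boundedness}

We now carry out the plan described in \ref{par:strategy}. In Sections \ref{ss:bpf} and \ref{ss:degree}, we fix a polarized log Fano cone singularity $x\in(X=\Spec R,\Delta;\xi)$ of dimension $n$, and write $\alpha=\alpha(\xi)$ and $\nu=\nu(\xi)$.

\subsection{Effective base point freeness}\label{ss:bpf}

In this subsection $\xi$ is primitive. We first show that a function which is more singular at $y$ than at the vertex produces a homogeneous function which does not vanish at $y$.

\begin{lem}\label{lem:separate}
Let $y\in X$, $0\ne f\in R$ and $c>0$ satisfy $\lct_y(f)\le c<\lct_x(f)$. Then there is some $g\in R_i$ with $0<i\le c\deg_\xi(f)$ and $g(y)\ne0$.
\end{lem}

\begin{proof}
Put $d=\deg_\xi(f)$ and $k=\lfloor cd\rfloor$. On $Z=X\times\bP^1$, we identify sections of $\cO(l)$, the pullback of $\cO_{\bP^1}(l)$, with polynomials in $R[s]$ of degree at most $l$. Write $f=\sum f_i$ with $f_i\in R_i$, and let $G$ be the divisor of the section
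\[
f(s\cdot z)=\sum_{i=0}^df_i(z)s^i
\]
of $\cO(d)$. Let $\cJ$ be the multiplier ideal of $(Z,\Delta\times\bP^1+cG)$. Over $X\times\bG_m$ this pair is the pullback of $(X,\Delta+c\dv f)$ under the smooth morphism $(z,s)\mapsto s\cdot z$. So $\cJ$ is trivial at $(x,1)$, and it vanishes at $(s^{-1}\cdot y,s)$ for all $s\in\bG_m$.

Over $X$, the divisor $K_Z+\Delta\times\bP^1+cG$ has degree $cd-2<k-1$. Thus $H^1(Z,\cJ(k-1))=0$ by Theorem \ref{thm:tools}(1), and
\[
H^0(Z,\cJ(k))\longrightarrow H^0\bigl(\cJ(k)\otimes\cO_{X\times\{1\}}\bigr)
\]
is surjective. As $X$ is affine, we obtain a section $P=\sum_{j=0}^kP_js^j$ of $\cJ(k)$ with $P(x,1)\ne0$.

Write $P_j=\sum_iP_{j,i}$ with $P_{j,i}\in R_i$, and choose $l$ with $P_{l,0}=P_l(x)\ne0$. For all $s\in\bG_m$ we have
\[
0=P(s^{-1}\cdot y,s)=\sum_{j,i}P_{j,i}(y)\,s^{j-i}.
\]
The coefficient of $s^l$ gives $P_{l,0}+\sum_{i=1}^{k-l}P_{l+i,i}(y)=0$. Hence $P_{l+i,i}(y)\ne0$ for some $i$ with $1\le i\le k$.
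\end{proof}

The following is the main step of the paper.

\begin{prop}\label{prop:bpf}
Let $q>n^n/\nu$ be an integer. For every point $y\ne x$ there is some $g\in R_i$ with $0<i<q\alpha$ and $g(y)\ne0$. In particular, $\nu\le n^n$.
\end{prop}

\begin{proof}
Since $y\ne x$, there is some $h\in R_m$ with $m>0$ and $h(y)\ne0$. Replacing $h$ by a power, we may take $m$ as large as we like. Put $c=\alpha/m$, $R_{<m}=\bigoplus_{i<m}R_i$, and
\[
W=R_{<m}\oplus hR_{<m}\oplus\dots\oplus h^{q-1}R_{<m}.
\]
The sum is direct because the summands occupy disjoint ranges of degrees. By \eqref{eq:hilbert},
\[
\dim W=q\nu\,\frac{(m/\alpha)^n}{n!}+o(m^n),\qquad\binom{\lceil n/c\rceil+n-1}{n}=n^n\,\frac{(m/\alpha)^n}{n!}+o(m^n).
\]
As $q\nu>n^n$, Lemma \ref{lem:count} gives, for large $m$, a nonzero function
\[
f=a_0+ha_1+\dots+h^{q-1}a_{q-1}\qquad(a_j\in R_{<m})
\]
with $\lct_y(f)\le c$.

The function $h$ is a unit at $y$, so we may divide $f$ by a power of $h$ and assume that $a_0\ne0$. Then $\wt_\xi(f)<m$, and the definition of $\alpha$ gives $\lct_x(f)>\alpha/m=c$. Also $\deg_\xi(f)<qm$, so $c\deg_\xi(f)<q\alpha$. Lemma \ref{lem:separate} now provides $g$.

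If $\nu>n^n$, we could take $q=1$, and $g$ would contradict \eqref{eq:lower}.
\end{proof}

\subsection{Embeddings of bounded degree}\label{ss:degree}

It is a familiar principle that a theorem of Skoda type turns base point freeness into effective finite generation; see for instance \cite{Li12} for Fano manifolds. We apply it to $R$. The Reeb vector is now arbitrary.

\begin{prop}\label{prop:degree}
Let $X\subseteq\bA^r$ be a minimal embedding with coordinates $u_1,\dots,u_r$, and put $M=2n^{n+1}/\nu$. Then:
\begin{enumerate}
\item $\alpha\le\wt_\xi(u_i)\le M\alpha$ for all $i$;
\item $r-n+1\le\deg X\le M^n\nu$;
\item $\deg\Delta\le nM\deg X$.
\end{enumerate}
\end{prop}

\begin{proof}
The embedding does not depend on $\xi$. The inequalities are closed conditions on $\xi$, and are invariant under rescaling. So we may assume that $\xi$ is primitive.

(1) The lower bound is \eqref{eq:lower}. Let $q=\lfloor n^n/\nu\rfloor+1$. Since $\nu\le n^n$, we have $nq\le M$. Let $\fa$ be the ideal, and $S$ the subalgebra, generated by the $R_i$ with $0<i<q\alpha$. By Proposition \ref{prop:bpf} the ideal $\fa$ is $\fm$-primary, so $R$ is a finite $S$-module.

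Let $u$ be homogeneous of degree $d>nq\alpha$. It satisfies an equation
\[
u^l+b_1u^{l-1}+\dots+b_l=0,\qquad b_j\in S\cap R_{jd}.
\]
A monomial of degree $jd$ in the generators of $S$ has at least $jn$ factors, so $b_j\in\fa^{jn}$. Thus $u$ is integral over $\fa^n$, and Theorem \ref{thm:tools}(4) gives $u\in\fa R_\fm\cap R=\fa$. The generators of $\fa$ have degree less than $d$, so $u\in\fm\fa\subseteq\fm^2$. Since no $u_i$ lies in $\fm^2$, we conclude that $\wt_\xi(u_i)\le nq\alpha\le M\alpha$.

(2) The functions $1,u_1,\dots,u_r$ are linearly independent. So the closure of $X$ spans $\bP^r$, and therefore has degree at least $r-n+1$. The polynomials of degree at most $k$ on $\bA^r$ restrict to a subspace of $R$ of dimension $\deg X\cdot k^n/n!+o(k^n)$. By (1), this subspace lies in $\bigoplus_{i\le kM\alpha}R_i$. Hence $\deg X\le(M\alpha)^n\vol(\xi)=M^n\nu$.

(3) Apply Lemma \ref{lem:cone}(1) to $n$ algebraically independent functions among the $u_i$. It gives $\Delta\le\sum c_j\dv f_j$ with $\sum c_j\wt_\xi(f_j)\le nM\alpha$. By (1), the homogeneous function $f_j$ is a polynomial in the $u_i$ of degree at most $\wt_\xi(f_j)/\alpha$. B\'ezout's theorem yields
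\[
\deg\Delta\le\sum_jc_j\,\frac{\wt_\xi(f_j)}{\alpha}\,\deg X\le nM\deg X.\qedhere
\]
\end{proof}

\subsection{From bounded degree to boundedness}\label{ss:family}

It remains to place cones of bounded degree in families that are $\bR$-Gorenstein and carry a torus action. This step is routine; compare \cite[Section 3]{Zhu24b} and \cite[Section 2.5]{XZ24}. We give a direct argument.

\begin{lem}\label{lem:family}
Fix positive integers $r,d$ and a finite set $I\subseteq[0,1]$. Let $\cS$ be a set of polarized log Fano cone singularities with coefficients in $I$. Suppose that each of them has a minimal embedding $X\subseteq\bA^r$ in which $X$ and $\Supp\Delta$ have degree at most $d$. Then $\cS$ is bounded.
\end{lem}

\begin{proof}
We are free to split $\cS$ into finitely many subsets. So we may assume that $\Delta=\sum_{j=1}^la_jD_j$, where the $D_j$ are distinct prime divisors and $l,a_1,\dots,a_l$ are the same for all members. Put $D_0=X$.

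\emph{Step 1: the torus.} Let $Q_j$ be the space of polynomials of degree at most $d$ vanishing on $D_j$. Since $\deg D_j\le d$, the zero set of $Q_j$ is $D_j$, as one sees by projecting $D_j$ linearly onto hypersurfaces. So $D_j$ and $Q_j$ have the same stabilizer in the diagonal torus $\bG_m^r$. The stabilizer of $Q_j$ depends only on which Pl\"ucker coordinates of $Q_j$, in the monomial basis, are nonzero. Hence only finitely many stabilizers occur, and we may assume that the identity component $\bT'$ of the common stabilizer of $D_0,\dots,D_l$ is the same for all members.

The torus $\bT'$ contains the given torus of each member. In particular, each Reeb vector $\xi$ is an element of $N(\bT')_\bR\subseteq\bR^r$ with positive coordinates. It follows that the action of $\bT'$ is good, with vertex $0$, on every invariant normal closed subvariety of $\bA^r$ that lies in no coordinate hyperplane.

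\emph{Step 2: the family.} Subvarieties of $\bP^r$ of degree at most $d$ have only finitely many Hilbert polynomials \cite[Section 2]{Gro61}. So the tuples of closures $(\overline D_0,\dots,\overline D_l)$ define a set $\Sigma$ of $\bT'$-fixed points in a finite type part of a product of Hilbert schemes. Let $B$ be the reduced closure of $\Sigma$. By Noetherian induction, we may assume that $B$ is irreducible, and it is enough to treat the members lying over a dense open subset of $B$. We may also replace $B$ by a connected finite \'etale cover of a smooth open subset, and $\Sigma$ by its preimage.

Let $\overline\cX\subseteq\bP^r\times B$ be the universal family of the $\overline D_0$. Let $\cX$ and $\cD_1,\dots,\cD_l$ be the parts of the universal families lying in $\bA^r\times B$, and put $\cD=\sum a_j\cD_j$. These families are flat and $\bT'$-invariant. The following conditions on $b\in B$ are constructible and hold on $\Sigma$:
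\begin{itemize}
\item $\overline\cX_b$ is integral;
\item $\cX_b$ is normal and lies in no coordinate hyperplane;
\item the $\cD_{j,b}$ are distinct prime divisors on $\cX_b$.
\end{itemize}
After shrinking, $B$ is smooth and they hold for all $b$. Then $\cX$ is normal, and the action of $\bT'$ is fiberwise good, with the zero section as vertex.

\emph{Step 3: the log canonical divisor.} Take a projective resolution $\pi\colon\cY\to\overline\cX$ with a simple normal crossing divisor $\cE$ that contains the exceptional locus and the preimages of $\Supp\cD$ and of $\overline\cX\setminus\cX$. After shrinking $B$ and passing to a finite \'etale cover, we may assume that:
\begin{itemize}
\item $(\cY,\cE)$ is log smooth over $B$, and each $\pi_b$ is birational;
\item $\cY$ and all components of $\cE$ have irreducible fibers;
\item for divisors supported on $\cE$, pushing forward to $\cX$ commutes with restriction to fibers.
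\end{itemize}

Fix $b_0\in\Sigma$. By Lemma \ref{lem:cone}(2), $K_{\cX_{b_0}}+\cD_{b_0}\sim_\bR0$. Take the crepant pullback of $\cD_{b_0}$ and assign suitable coefficients to the divisors at infinity. This gives an $\bR$-divisor $\Gamma$ supported on $\cE$ such that
\[
K_{\cY_{b_0}}+\Gamma_{b_0}\sim_\bR0.
\]
By construction $\Gamma$ pushes forward to $\cD$ on $\cX$, and its components that meet $\pi^{-1}(\cX)$ have coefficients less than $1$.

By Lemma \ref{lem:cone}(3), $H^1(\cY_{b_0},\cO)=0$. So if a line bundle on $\cY$ is trivial on $\cY_{b_0}$, a trivializing section extends to a neighborhood of that fiber, and the bundle is pulled back from $B$ by the seesaw theorem. Thus $\Pic B\to\Pic\cY\to\Pic\cY_{b_0}$ is exact, and it remains so after tensoring with $\bR$. After shrinking $B$, we get $K_{\cY/B}+\Gamma\sim_\bR0$.

Pushing forward gives $K_{\cX/B}+\cD\sim_\bR0$, so this divisor is $\bR$-Cartier. For every $b$ we likewise have $K_{\cY_b}+\Gamma_b\sim_\bR0$. Hence $\Gamma_b$ is the crepant pullback of $\cD_b$ over $\cX_b$, and $(\cX_b,\cD_b)$ is klt. So $B\subseteq(\cX,\cD)\to B$ is an $\bR$-Gorenstein family of klt singularities with a fiberwise good $\bT'$-action. The members of $\cS$ lying over $B$ occur among its fibers, with Reeb vectors in $N(\bT')_\bR$.
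\end{proof}

We can now prove the theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:effective}]
Proposition \ref{prop:degree} gives
\[
r-n+1\le\deg X\le(2n^{n+1})^n\,\nu^{1-n},\qquad\deg\Delta\le n(2n^{n+1})^{n+1}\,\nu^{-n},
\]
and Lemma \ref{lem:izumi} gives $\nu\ge(3n^2)^{-n}\sigma$. So we may take $C=n(2n^{n+1})^{n+1}(3n^2)^{n^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $\sigma\ge\theta^{n-1}\varepsilon$. By Theorem \ref{thm:effective}, the numbers $r$, $\deg X$ and $\deg\Delta$ of a minimal embedding are bounded in terms of $n,\varepsilon,\theta$. The nonzero elements of $I$ are bounded away from zero, so $\deg\Supp\Delta$ is bounded as well. Now apply Lemma \ref{lem:family} to each of the finitely many values of $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Kss}]
Take $\theta=1$ in Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{BCHM10}

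\bibitem[AS95]{AS95} U.~Angehrn and Y.-T.~Siu, \emph{Effective freeness and point separation for adjoint bundles}, Invent. Math. \textbf{122} (1995), 291--308.

\bibitem[Bir19]{Bir19} C.~Birkar, \emph{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. (2) \textbf{190} (2019), 345--463.

\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[DK01]{DK01} J.-P.~Demailly and J.~Koll\'ar, \emph{Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{34} (2001), 525--556.

\bibitem[Fuj17]{Fuj17} O.~Fujino, \emph{Foundations of the minimal model program}, MSJ Memoirs, vol.~35, Mathematical Society of Japan, 2017.

\bibitem[Gro61]{Gro61} A.~Grothendieck, \emph{Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert}, S\'eminaire Bourbaki, Exp.~221, 1961.

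\bibitem[HMX13]{HMX13} C.~D.~Hacon, J.~McKernan and C.~Xu, \emph{On the birational automorphisms of varieties of general type}, Ann. of Math. (2) \textbf{177} (2013), 1077--1111.

\bibitem[HLQ23]{HLQ23} J.~Han, Y.~Liu and L.~Qi, \emph{ACC for local volumes and boundedness of singularities}, J. Algebraic Geom. \textbf{32} (2023), 519--583.

\bibitem[HLQ24]{HLQ24} J.~Han, J.~Liu and L.~Qi, \emph{ACC for local volumes}, arXiv:2408.15090.

\bibitem[Jia20]{Jia20} C.~Jiang, \emph{Boundedness of $\bQ$-Fano varieties with degrees and alpha-invariants bounded from below}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{53} (2020), 1235--1248.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics, vol.~134, Cambridge University Press, 1998.

\bibitem[Li12]{Li12} C.~Li, \emph{K\"ahler--Einstein metrics and K-stability}, Ph.D. thesis, Princeton University, 2012.

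\bibitem[Li18]{Li18} C.~Li, \emph{Minimizing normalized volumes of valuations}, Math. Z. \textbf{289} (2018), 491--513.

\bibitem[LT81]{LT81} J.~Lipman and B.~Teissier, \emph{Pseudo-rational local rings and a theorem of Brian\c{c}on--Skoda about integral closures of ideals}, Michigan Math. J. \textbf{28} (1981), 97--116.

\bibitem[Liu18]{Liu18} Y.~Liu, \emph{The volume of singular K\"ahler--Einstein Fano varieties}, Compos. Math. \textbf{154} (2018), 1131--1158.

\bibitem[LMS22]{LMS22} Y.~Liu, J.~Moraga and H.~S\"u\ss, \emph{On the boundedness of singularities via normalized volume}, preprint, 2022.

\bibitem[Luo26]{Luo26} H.~Luo, \emph{Effective boundedness of Fano varieties from global $F$-signature}, arXiv:2612.27458.

\bibitem[LP26]{LP26} H.~Luo and T.~Polstra, \emph{Uniform bounds of $F$-signature and effective ideal containments}, arXiv:2611.25974.

\bibitem[Tak06]{Tak06} S.~Takagi, \emph{Formulas for multiplier ideals on singular varieties}, Amer. J. Math. \textbf{128} (2006), 1345--1362.

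\bibitem[TT26]{TT26} T.~N.~Trung and H.~L.~Truong, \emph{Normalized volumes and reduction modulo primes}, arXiv:2612.24832.

\bibitem[XZ21]{XZ21} C.~Xu and Z.~Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. \textbf{9} (2021), 149--176.

\bibitem[XZ24]{XZ24} C.~Xu and Z.~Zhuang, \emph{Boundedness of log Fano cone singularities and discreteness of local volumes}, arXiv:2404.17134.

\bibitem[XZ25]{XZ25} C.~Xu and Z.~Zhuang, \emph{Stable degenerations of singularities}, J. Amer. Math. Soc. \textbf{38} (2025); arXiv:2205.10915.

\bibitem[Zhu24a]{Zhu24a} Z.~Zhuang, \emph{On boundedness of singularities and minimal log discrepancies of Koll\'ar components}, J. Algebraic Geom. \textbf{33} (2024); arXiv:2202.06455.

\bibitem[Zhu24b]{Zhu24b} Z.~Zhuang, \emph{On boundedness of singularities and minimal log discrepancies of Koll\'ar components, II}, Geom. Topol. \textbf{28} (2024); arXiv:2302.03841.

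\end{thebibliography}

\end{document}
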